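\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\prob}{\mathscr P(X)}
\newcommand{\pacs}{\mathscr P^*(X)}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\slope}{|\nabla\!_-\Ent|}

\title{Heat flow on Alexandrov spaces\\ without displacement convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Gigli, Kuwada and Ohta that, on a
compact Alexandrov space, the $L^2$-gradient flow of the Dirichlet energy is the
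Wasserstein gradient flow of the relative entropy. The proof uses neither the
geodesic convexity of the entropy, nor the Hamilton--Jacobi semigroup, nor any
contraction estimate. Its main step is a pointwise inequality for nonnegative
Sobolev functions, which is integrated against an optimal coupling. The same
proof covers heat flow with drift for an arbitrary bounded measurable potential.
\end{abstract}

\section{Introduction}

Heat diffusion in $\R^n$ is a steepest descent in two different ways: for the
Dirichlet energy in $L^2$ and, as Jordan, Kinderlehrer and Otto \cite{JKO}
discovered, for the relative entropy with respect to the Wasserstein distance
$W_2$. Both descriptions make sense on an Alexandrov space with curvature bounded
below, where they were developed in \cite{KMS} and \cite{Ohta} respectively.
Gigli, Kuwada and Ohta \cite[Theorem~3.1]{GKO} showed that they agree. The purpose
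of this article is to give a simpler proof of their result (see
Theorem~\ref{thm:main} for the precise formulation).

\begin{theorem}\label{thm:intro}
On a finite-dimensional compact Alexandrov space without boundary, the gradient
flow of the Dirichlet energy and the $W_2$-gradient flow of the relative entropy
coincide, for every initial probability measure.
\end{theorem}

The proof in \cite{GKO}, and its extension by Ambrosio, Gigli and Savar\'e
\cite{AGS1} (see \cite{AGSc} for a streamlined account in the compact case),
depend on the following results:
\begin{itemize}
\item the geodesic semiconvexity of the entropy, which on Alexandrov spaces is a
deep theorem of Petrunin \cite{Pet} and Zhang and Zhu \cite{ZZ};
\item the theory of semiconvex functionals \cite{AGS}, from which the slope of the
entropy is lower semicontinuous, is an upper gradient, and is controlled by the
Fisher information;
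\item the Hamilton--Jacobi equation for the Hopf--Lax semigroup, which gives the
bound on the speed of the heat flow known as Kuwada's lemma;
\item a uniqueness theorem for the entropy flow \cite{Ohta,GO,Gigli}.
\end{itemize}
The approach through evolution variational inequalities \cite{AGS2,AGMR,MS} also
starts from the first of these.

We dispense with the first three items and prove the fourth directly. No geodesic
in the Wasserstein space appears. Besides the first-order calculus and the heat
kernel, which are needed to state the theorem, we use the volume growth of balls,
triangle comparison, the maximal theorem and Kantorovich duality.

The idea is the following. If $\pi$ couples two measures with densities $w^2$ and
$v^2$, their entropies differ by $2\int\log(w(x)/v(y))\,d\pi$. We split this
logarithm at the intermediate value
\[
b=w(y)+\ep\,d(x,y)\,G(y),
\]
where $G$ is a multiple of the maximal function of $|\nabla w|$. The term
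$\log(b/v(y))$ contributes at most $\ep\|G\|_{L^2}$ times the transport distance,
whatever $v$ is. The term $\log(w(x)/b)$ does not involve $v$, and it is
controlled by averaging $w$ over balls (Lemma~\ref{le:point}). This gives at once
the sharp bound on the slope and a global inequality of HWI type (cf.\ \cite{OV}),
and these two estimates replace convexity.

To our knowledge this argument is new. The other steps adapt known ideas. The
comparison of slope, speed and dissipation with the Fisher information is the
scheme of \cite{GKO}. The differentiation of $W_2^2$ along the heat flow by a
Kantorovich potential comes from \cite{AGS2}; we observe that it already implies
Kuwada's lemma. The lower bound on the slope is \cite[Theorem~7.4]{AGS1}, and the
proof of uniqueness by averaging two flows is due to Gigli \cite{Gigli}. Pointwise
estimates by maximal functions of gradients are classical \cite{Haj}, and were used
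for logarithmic estimates on flows of Sobolev vector fields in \cite{CDL}.

Without convexity, \cite[Theorem~8.5]{AGS1} identifies the two flows under
hypotheses on the slope that are hard to verify. Methods adapted to the particular
space are available for Heisenberg and Carnot groups \cite{Jui,AS} and for metric
graphs \cite{EFMM}; see also \cite{CFM} for non-convex Riemannian domains.

Section~\ref{sc:prel} fixes the notation and collects the standard facts we need.
Section~\ref{sc:main} contains the proof of the theorem, and
Section~\ref{sc:appl} an application to heat flow with drift.

\section{Preliminaries and notation}\label{sc:prel}

\subsection{Alexandrov spaces}

Let $(X,d)$ be a compact Alexandrov space of curvature bounded below, without
boundary, of dimension $n\ge1$ and diameter $D$. We write $m=\mathcal H^n$ for the
Hausdorff measure, $B(x,r)$ for open balls, and $\fint$ for averages with respect
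to $m$. The letter $C$ stands for constants depending only on $X$, and $C_\ep$ for
constants depending also on $\ep$.

We use two elementary facts from \cite[Section~10.6]{BBI}. By the Bishop and
Bishop--Gromov inequalities,
\begin{equation}\label{eq:vol}
C^{-1}\min\{r,D\}^n\le m(B(x,r))\le C\min\{r,D\}^n .
\end{equation}
By triangle comparison, minimal geodesics $\gamma,\eta:[0,1]\to X$ with
$\gamma(0)=\eta(0)$ satisfy
\begin{equation}\label{eq:comp}
t\,d(\gamma(1),\eta(1))\le C\,d(\gamma(t),\eta(t)),\qquad t\in[0,1].
\end{equation}
Since $m$ is doubling, the maximal operator
$Mg(x):=\sup_{r>0}\fint_{B(x,r)}|g|\,dm$ is bounded on $L^2=L^2(X,m)$
\cite[Theorem~2.2]{Hei}.

\subsection{The Dirichlet energy and its gradient flow}

Let $W^{1,2}(X)$ and $\E(u,v)=\int\langle\nabla u,\nabla v\rangle\,dm$ be the
Sobolev space and the Dirichlet form of \cite{KMS}. The form is closed, the usual
chain rule holds, and Lipschitz functions are dense in $W^{1,2}(X)$. At almost
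every point the tangent cone is $\R^n$ and a given Lipschitz function $u$ has a
first-order Taylor expansion \cite{OS,Bert}. Hence, for a.e.\ $x$,
\begin{equation}\label{eq:lip}
|\nabla u|(x)=\limsup_{z\to x}\frac{|u(z)-u(x)|}{d(x,z)}
=\limsup_{z\to x}\frac{u(z)-u(x)}{d(x,z)} .
\end{equation}
The next lemma is a standard form of the Poincar\'e inequality. We include its proof.

\begin{lemma}[Mean oscillation]\label{le:osc}
There is a constant $C_0$ such that, for every $u\in W^{1,2}(X)$, the function
$G_u:=C_0M|\nabla u|$ satisfies at a.e.\ $x$
\begin{align}
\fint_{B(x,r)}|u-u(x)|\,dm&\le r\,G_u(x)\quad\text{for all }r>0,\label{eq:osc1}\\
\fint_{B(x,r)}\big(|u(z)-u(x)|-|\nabla u|(x)\,d(x,z)\big)_+\,m(dz)
&=o(r)\quad\text{as }r\to0.\label{eq:osc2}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:osc1} we may assume $r\le2D$. Let $u$ be Lipschitz, and choose minimal
geodesics $\gamma_z:[0,1]\to X$ from $x$ to $z$, measurably in $z$. By
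\eqref{eq:comp}, the map $z\mapsto\gamma_z(t)$ has a $(C/t)$-Lipschitz inverse. It
therefore sends $m|_{B(x,r)}$ to a measure bounded by $(C/t)^nm|_{B(x,tr)}$. With
\eqref{eq:lip} and \eqref{eq:vol} we get
\begin{align*}
\fint_{B(x,r)}|u-u(x)|\,dm
&\le r\int_0^1\!\fint_{B(x,r)}|\nabla u|(\gamma_z(t))\,m(dz)\,dt\\
&\le Cr\int_0^1\!\fint_{B(x,tr)}|\nabla u|\,dm\,dt\le Cr\,M|\nabla u|(x).
\end{align*}
For general $u$, take Lipschitz functions $u_i\to u$ in $W^{1,2}(X)$ such that
$u_i\to u$, $|\nabla u_i|\to|\nabla u|$ and $G_{u-u_i}\to0$ a.e. Then
\eqref{eq:osc1} passes to the limit. Applying \eqref{eq:lip} to $u_i$ and
\eqref{eq:osc1} to $u-u_i$, we see that the left-hand side of \eqref{eq:osc2},
divided by $r$, has upper limit at most
$(|\nabla u_i|(x)-|\nabla u|(x))_++G_{u-u_i}(x)$. This tends to $0$ as $i\to\infty$.
\end{proof}

Let $\Delta$ be the generator of $\E$. The semigroup $T_t=e^{t\Delta}$ is the
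$L^2$-gradient flow of $\E/2$. It has a symmetric, positive, jointly continuous
kernel $p_t(x,y)$ with $\int p_t(x,y)\,m(dy)=1$ \cite[Theorems~1.4, 1.5]{KMS}. For
$\nu$ in the set $\prob$ of Borel probability measures, the \emph{gradient flow of
the Dirichlet energy} from $\nu$ is given by $T_0\nu=\nu$ and
\[
T_t\nu=f_tm,\qquad f_t(y):=\int p_t(x,y)\,\nu(dx)\quad(t>0).
\]
Locally uniformly in $t>0$, the function $f_t$ is bounded and bounded away from
$0$. By the spectral theorem, $t\mapsto f_t$ is $C^1$ from $(0,\infty)$ to $L^2$,
with derivative $\Delta f_t$. If $\nu=\rho m$, then $f_t\to\rho$ in $L^1$ as
$t\to0$, because $T_t$ is strongly continuous on $L^2$ and contracts $L^1$.

\subsection{Gradient flows of the entropy}

The distance $W_2(\mu,\sigma)$ is the minimum of $\|d\|_{L^2(\pi)}$ over all
couplings $\pi$ of $\mu$ and $\sigma$. It metrizes weak convergence in $\prob$, and
its square is jointly convex under linear interpolation. Kantorovich duality
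\cite[Theorem~5.10]{Vil} states that
\begin{equation}\label{eq:dual}
\tfrac12W_2^2(\mu,\sigma)=\max\Big\{\int\varphi\,d\mu+\int\psi\,d\sigma\ \Big|\
\varphi(x)+\psi(y)\le\tfrac12d(x,y)^2\Big\},
\end{equation}
where $\varphi,\psi$ may be taken $D$-Lipschitz with $|\varphi|\le D^2$. For a
maximizing pair, the constraint is an equality a.e.\ with respect to any optimal
coupling.

The \emph{relative entropy} and the \emph{Fisher information} of $\nu=\rho m$ are
\[
\Ent(\nu):=\int\rho\log\rho\,dm,\qquad I(\nu):=4\int|\nabla\sqrt\rho|^2\,dm .
\]
We set $\Ent(\nu)=\infty$ if $\nu\not\ll m$, and $I(\nu)=\infty$ if
$\sqrt\rho\notin W^{1,2}(X)$. The entropy is bounded below, lower semicontinuous,
and strictly convex under linear interpolation on the dense set
$\pacs:=\{\Ent<\infty\}$. The functional $I$ is convex, by the chain rule and the
Cauchy--Schwarz inequality. It is lower semicontinuous under $L^1$-convergence of
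densities, since $\E$ is closed and $\|\sqrt f-\sqrt g\|_{L^2}^2\le\|f-g\|_{L^1}$.

The \emph{local slope} at $\nu\in\pacs$ is
\[
\slope(\nu):=\limsup_{\sigma\to\nu}\frac{(\Ent(\nu)-\Ent(\sigma))_+}{W_2(\nu,\sigma)} .
\]
For a locally absolutely continuous curve in $\prob$, the metric speed
$|\dot\nu_t|=\lim_{h\to0}W_2(\nu_t,\nu_{t+h})/|h|$ exists for a.e.\ $t$, and
$W_2(\nu_s,\nu_t)\le\int_s^t|\dot\nu_r|\,dr$ \cite[Theorem~1.1.2]{AGS}.

\begin{definition}[Gradient flows]\label{df:GF}
A locally absolutely continuous curve $(\nu_t)_{t\ge0}$ with values in $\pacs$ is a
\emph{gradient flow of the entropy} if, for all $0\le s<t$,
\begin{equation}\label{eq:EDE}
\Ent(\nu_s)-\Ent(\nu_t)=\frac12\int_s^t\big(|\dot\nu_r|^2+\slope^2(\nu_r)\big)\,dr .
\end{equation}
\end{definition}

As in \cite{GKO}, the flow from a measure of infinite entropy is defined by
extending the time-$t$ map continuously from $\pacs$ to $\prob$. We do not assume
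that gradient flows exist or are unique, or that this extension exists.

\section{Identification of the gradient flows}\label{sc:main}

\begin{theorem}[Identification]\label{thm:main}
For $\nu\in\pacs$, the curve $(T_t\nu)_{t\ge0}$ is a gradient flow of the entropy,
and it is the only one starting from $\nu$. For each $t\ge0$, the map
$T_t:\prob\to\prob$ is the unique continuous extension of $T_t|_{\pacs}$. Thus the
two gradient flows coincide for every initial measure in $\prob$.
\end{theorem}

We begin with the pointwise inequality. Let $w\in W^{1,2}(X)$ be nonnegative, let
$G:=G_w$, and let $Z$ be a Borel set of full measure on which $w$, $|\nabla w|$, $G$
are finite and \eqref{eq:osc1}, \eqref{eq:osc2} hold for $w$. Fix $\ep\in(0,1]$. For
$x,y\in Z$ with $w(x)>0$, put
\[
\delta:=d(x,y),\qquad b:=w(y)+\ep\delta G(y),\qquad
\Lambda(x,y):=\frac{w(x)}{\delta}\log_+\frac{w(x)}{b},
\]
with $\Lambda(x,x):=0$.

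\begin{lemma}[Pointwise inequality]\label{le:point}
We have $b>0$, and
\[
\Lambda(x,y)\le C_\ep G(x),\qquad
\limsup_{Z\ni y\to x}\Lambda(x,y)\le(1+\ep)|\nabla w|(x).
\]
\end{lemma}

\begin{proof}
Let $x\ne y$. Applying \eqref{eq:osc1} at $y$ gives
\begin{equation}\label{eq:b}
\fint_{B(y,\ep\delta)}w\,dm\le b,\qquad\fint_{B(y,2\delta)}w\,dm\le\frac{2b}{\ep}.
\end{equation}
By the first of these, $w(x)-b\le\fint_{B(y,\ep\delta)}|w-w(x)|\,dm$. The ball
$B(y,\ep\delta)$ lies in $B(x,(1+\ep)\delta)\subset B(x,2\delta)$, and by
\eqref{eq:vol} we have $m(B(x,2\delta))\le A\,m(B(y,\ep\delta))$ for some $A\ge1$
depending only on $X$ and $\ep$. Hence \eqref{eq:osc1} and \eqref{eq:osc2} at $x$,
with $r=2\delta$, yield
\begin{equation}\label{eq:two}
w(x)-b\le2A\delta G(x),\qquad w(x)-b\le(1+\ep)\delta|\nabla w|(x)+o(\delta).
\end{equation}
Since $-\log(1-s)=s+O(s^2)$, the second inequality proves the bound on the upper
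limit.

For the uniform bound, put $\theta:=4A\delta G(x)/w(x)$. We must show that $b>0$ and
$\log(w(x)/b)\le C_\ep\theta$. If $\theta\le1$, then \eqref{eq:two} gives
$b\ge(1-\theta/2)w(x)$, so $\log(w(x)/b)\le\theta$. If $\theta>1$, take
$r:=\delta/\theta$. Then $rG(x)\le w(x)/2$ and $B(x,r)\subset B(y,2\delta)$. By
\eqref{eq:osc1}, \eqref{eq:vol} and \eqref{eq:b},
\[
\frac{w(x)}2\le\fint_{B(x,r)}w\,dm\le C\theta^n\fint_{B(y,2\delta)}w\,dm
\le\frac{2C\theta^n}{\ep}\,b .
\]
Thus $\log(w(x)/b)\le\log(4C/\ep)+n\log\theta\le C_\ep\theta$.
\end{proof}

\begin{proposition}[Upper bounds for the slope]\label{prop:slope}
Let $\nu\in\pacs$ with $I(\nu)<\infty$. Then $\slope(\nu)\le\sqrt{I(\nu)}$, and
\begin{equation}\label{eq:HWI}
\Ent(\nu)-\Ent(\sigma)\le C\sqrt{I(\nu)}\,W_2(\nu,\sigma)
\qquad\text{for all }\sigma\in\pacs.
\end{equation}
\end{proposition}

\begin{proof}
Write $\nu=w^2m$ and $\sigma=v^2m$ with $w,v\ge0$, and let $\pi$ be an optimal
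coupling. For $\pi$-a.e.\ $(x,y)$ we have $x,y\in Z$ and $w(x),v(y)>0$. Using
$\log s\le s-1$,
\[
\log\frac{w(x)}{v(y)}=\log\frac{w(x)}b+\log\frac b{v(y)}
\le\delta\,\frac{\Lambda(x,y)}{w(x)}+\ep\delta\,\frac{G(y)}{v(y)}
+\frac{w(y)}{v(y)}-1 .
\]
We integrate against $\pi$. The left-hand side gives
$\frac12(\Ent(\nu)-\Ent(\sigma))$. On the right,
\[
\int\frac wv\,d\sigma=\int wv\,dm\le1,\qquad
\int\frac{G^2}{v^2}\,d\sigma\le\|G\|_{L^2}^2 .
\]
So the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:key}
\Ent(\nu)-\Ent(\sigma)\le2W_2(\nu,\sigma)
\bigg[\Big(\int\frac{\Lambda(x,y)^2}{w(x)^2}\,d\pi\Big)^{1/2}
+\ep\|G\|_{L^2}\bigg].
\end{equation}
By Lemma~\ref{le:point}, the integrand is at most $C_\ep^2G(x)^2/w(x)^2$, whose
integral is at most $C_\ep^2\|G\|_{L^2}^2$. Since $\|G\|_{L^2}\le C\sqrt{I(\nu)}$ by
the maximal theorem, the choice $\ep=1$ proves \eqref{eq:HWI}.

Now let $\sigma_j\to\nu$ be a sequence in $\pacs$ realizing the slope. Disintegrating
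with respect to the first marginal, we represent optimal couplings of $\nu$ and
$\sigma_j$ as the laws of random pairs $(x,y_j)$ with the same random point $x$.
Along a subsequence, $y_j\to x$ almost surely. By Lemma~\ref{le:point} and Fatou's
lemma, with the integrable majorant just found, the upper limit of the integrals in
\eqref{eq:key} is at most $(1+\ep)^2\int|\nabla w|^2\,dm$. Therefore
$\slope(\nu)\le(1+\ep)\sqrt{I(\nu)}+2\ep\|G\|_{L^2}$, and we let $\ep\to0$.
\end{proof}

We next follow the heat flow.

\begin{proposition}[Dissipation and speed]\label{prop:heat}
Let $\nu\in\pacs$ and $\mu_t:=T_t\nu$. For $0\le s<t$,
\begin{equation}\label{eq:heat}
\Ent(\mu_s)-\Ent(\mu_t)=\int_s^tI(\mu_r)\,dr,\qquad
W_2(\mu_s,\mu_t)\le\int_s^t\sqrt{I(\mu_r)}\,dr .
\end{equation}
\end{proposition}

\begin{proof}
As $s\to0$ we have $\mu_s\to\nu$. Also $\Ent(\mu_s)\to\Ent(\nu)$, by lower
semicontinuity and Jensen's inequality $\Ent(\mu_s)\le\Ent(\nu)$. So we may assume
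$s>0$. The first formula then follows from
\[
\frac d{dt}\Ent(\mu_t)=\int(1+\log f_t)\Delta f_t\,dm
=-\int\frac{|\nabla f_t|^2}{f_t}\,dm=-I(\mu_t).
\]

For the second, put $F(t):=\frac12W_2^2(\mu_t,\mu_s)$ for $t>0$. If $(\varphi,\psi)$
is a maximizing pair in \eqref{eq:dual} for $(\mu_t,\mu_s)$, then
\[
F(t')-F(t)\ge\int\varphi\,(f_{t'}-f_t)\,dm\qquad\text{for all }t'>0 .
\]
As $t,t'$ are arbitrary and $|\varphi|\le D^2$, the function $F$ is locally
Lipschitz. Wherever it is differentiable, the same inequality gives
$F'(t)=\int\varphi\,\Delta f_t\,dm=-\E(\varphi,f_t)$.

For a.e.\ $(x,y)$ with respect to an optimal coupling of $\mu_t$ and $\mu_s$, we have
$\varphi(z)-\varphi(x)\le\frac12(d(z,y)^2-d(x,y)^2)$ for all $z$, and hence
$|\nabla\varphi|(x)\le d(x,y)$ by \eqref{eq:lip}. Thus
$\int|\nabla\varphi|^2f_t\,dm\le2F(t)$, and the Cauchy--Schwarz inequality gives
$F'(t)\le\sqrt{2F(t)I(\mu_t)}$. It follows that
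$\frac d{dt}\sqrt{2F(t)+\eta}\le\sqrt{I(\mu_t)}$ a.e., for every $\eta>0$. We
integrate from $s$ to $t$ and let $\eta\to0$.
\end{proof}

\begin{corollary}[Slope and Fisher information]\label{cor:slope}
We have $\slope^2=I$ on $\pacs$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:slope}, it suffices to show that $I(\nu)\le a^2$ whenever
$a>\slope(\nu)$. Put $J(t):=\int_0^tI(T_r\nu)\,dr$. For small $t$, \eqref{eq:heat}
gives
\[
J(t)=\Ent(\nu)-\Ent(T_t\nu)\le a\,W_2(\nu,T_t\nu)\le a\sqrt{tJ(t)} .
\]
Hence $J(t)\le a^2t$, and $I(\nu)\le\liminf_{r\to0}I(T_r\nu)\le a^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The heat flow is a gradient flow.} Let $\nu\in\pacs$ and $\mu_t:=T_t\nu$. By
\eqref{eq:heat}, this curve is locally absolutely continuous on $[0,\infty)$ and
$|\dot\mu_t|\le\sqrt{I(\mu_t)}$ a.e. On the other hand, the definition of the slope
gives, for a.e.\ $t$,
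\[
I(\mu_t)=-\frac d{dt}\Ent(\mu_t)\le\slope(\mu_t)\,|\dot\mu_t|
=\sqrt{I(\mu_t)}\,|\dot\mu_t| .
\]
So $|\dot\mu_t|^2=I(\mu_t)=\slope^2(\mu_t)$ a.e., and the first formula in
\eqref{eq:heat} is \eqref{eq:EDE}.

\smallskip
\emph{Uniqueness.} Let $(\nu_t)$ be any gradient flow of the entropy from $\nu$, and
put
\begin{gather*}
\sigma_t:=\tfrac12(\mu_t+\nu_t),\qquad e(t):=\Ent(\sigma_t),\\
\alpha(t):=\tfrac12\big(|\dot\mu_t|^2+|\dot\nu_t|^2\big),\qquad
\beta(t):=\tfrac12\big(I(\mu_t)+I(\nu_t)\big).
\end{gather*}
The function $e$ is bounded and lower semicontinuous. By \eqref{eq:EDE} and
Corollary~\ref{cor:slope}, $\alpha$ and $\beta$ are integrable. The convexity of
$W_2^2$ and of $I$ gives
\[
W_2^2(\sigma_t,\sigma_{t+h})\le h\int_t^{t+h}\alpha\,dr,\qquad I(\sigma_t)\le\beta(t).
\]
For $h>0$ let $q_h(t):=(e(t)-e(t+h))_+/W_2(\sigma_t,\sigma_{t+h})$, with $0/0:=0$.
By Proposition~\ref{prop:slope},
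\begin{equation}\label{eq:q}
q_h^2\le C\beta,\qquad\limsup_{h\to0}q_h^2\le\beta .
\end{equation}
Young's inequality gives
$(e(t)-e(t+h))/h\le\frac12q_h(t)^2+\frac1{2h}\int_t^{t+h}\alpha\,dr$. Integrating over
$t\in(0,\tau)$, we obtain
\[
\frac1h\int_0^he\,dt-\frac1h\int_\tau^{\tau+h}e\,dt
\le\frac12\int_0^\tau q_h^2\,dt+\frac12\int_0^{\tau+h}\alpha\,dt .
\]
Let $\tau$ be a Lebesgue point of $e$ and let $h\to0$. The lower semicontinuity of
$e$ at $0$, and Fatou's lemma together with \eqref{eq:q}, yield
\[
\Ent(\nu)-e(\tau)\le\frac12\int_0^\tau(\alpha+\beta)\,dt
=\Ent(\nu)-\frac{\Ent(\mu_\tau)+\Ent(\nu_\tau)}2 ,
\]
where the equality is \eqref{eq:EDE} for the two flows. By strict convexity of the
entropy, $\mu_\tau=\nu_\tau$. This holds for a.e.\ $\tau$, and hence for all $\tau$ by
continuity.

\smallskip
\emph{General initial measures.} Since $p_t$ is continuous, $T_t$ is continuous on
$\prob$. As $\pacs$ is dense, $T_t$ is the unique continuous extension of its
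restriction to $\pacs$.
\end{proof}

\begin{remark}
(i) For any $\nu\in\prob$ and $s>0$ we have $T_s\nu\in\pacs$. So $(T_t\nu)$ satisfies
\eqref{eq:EDE} for all $0<s<t$, even if $\Ent(\nu)=\infty$.

(ii) The theorem is unchanged if Definition~\ref{df:GF} requires absolute continuity
on the whole of $[0,\infty)$. Indeed, \eqref{eq:osc1} with $r=2D$ gives
$\|u-\fint_Xu\,dm\|_{L^2}^2\le C\,\E(u,u)$, so $\E(f_t,f_t)$ decays exponentially.
As $f_t\ge\min f_1>0$ for $t\ge1$, so does $|\dot\mu_t|^2=I(\mu_t)$.

(iii) The contraction estimate for $W_2$, on which the applications in
\cite[Section~4]{GKO} are based, is a separate statement that does depend on the
convexity of the entropy. It is neither used nor reproved here.
\end{remark}

\section{An application: heat flow with drift}\label{sc:appl}

Let $V:X\to\R$ be a bounded Borel function and $m^V:=e^{-V}m$. Consider the form
$\E^V(u,v):=\int\langle\nabla u,\nabla v\rangle\,dm^V$ on $L^2(X,m^V)$, with domain
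$W^{1,2}(X)$, and the entropy $\Ent^V(\nu):=\Ent(\nu)+\int V\,d\nu$ relative to
$m^V$. In \cite{GKO} the corresponding flows are identified when $V$ is Lipschitz
and $\Ent^V$ is geodesically semiconvex. Neither assumption is needed.

\begin{theorem}[Bounded potentials]
For every bounded Borel function $V$, Theorem~\ref{thm:main} holds for the semigroup
of $\E^V$ and the functional $\Ent^V$.
\end{theorem}

\begin{proof}
Replacing $m$ by $m^V$ changes integrals of nonnegative functions by bounded
factors, and changes neither gradients nor null sets. Hence \eqref{eq:vol},
\eqref{eq:lip}, the maximal theorem and Lemma~\ref{le:osc} remain true, with
constants depending also on $\sup|V|$. The doubling property and the Poincar\'e
inequality for $\E$ \cite{KMS} carry over to $\E^V$ for the same reason. By the
parabolic Harnack inequality of \cite{Sturm}, the semigroup of $\E^V$ therefore has
a positive, jointly continuous kernel. Section~\ref{sc:main} uses no other
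geometric property of $(X,d,m)$, and applies with $m^V$ in place of $m$.
\end{proof}

\end{document}
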